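% Claude. Autonomous unpublished manuscript
\input amstex
\magnification=\magstep1
\documentstyle{amsppt}
\NoBlackBoxes
\NoRunningHeads

\topmatter
\title A Direct Proof of Smith's Localization Theorem for Tight Closure
\endtitle
\keywords tight closure, localization, finite extensions, binomial ideals
\endkeywords
\subjclass 13A35
\endsubjclass
\abstract
A direct proof is given of Smith's theorem that tight closure commutes with
localization in a ring $R$ once it does so in a finite extension domain of
$R/P$ for every minimal prime $P$. The proof uses only the definition of
tight closure, and comes down to the fact that a tensor product of two
non-zero vectors is non-zero.
\endabstract
\endtopmatter

\document

The tight closure of an ideal, defined by Hochster and Huneke in \cite{HH},
is described by infinitely many equations sharing a single multiplier.
Denominators cannot always be cleared from all of them at once, and Brenner
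and Monsky \cite{BM} showed that tight closure can fail to commute with
localization. A basic positive result, due to Smith \cite{S}, is that the
property of commuting with localization descends from finite covers of the
irreducible components. General background can be found in \cite{Hu}.

This note gives a simpler proof of Smith's theorem. The idea is to regard the
sequence of Frobenius powers of an element as one element $\xi$ of a product
module. The infinitely many equations defining tight closure in a finite
cover then become the single equation $\xi\otimes c=0$. At a minimal prime
this is an equation between vectors, and $c$ can be cancelled. This
observation replaces both reduction steps of \cite{S}, together with the two
theorems about tight closure on which they rest.

\medskip
All rings below are commutative and Noetherian of prime characteristic $p$,
and $q, q_0, Q$ are powers of $p$. We write $R^\circ$ for the set of elements
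of $R$ lying in no minimal prime, and $I^{[q]}$ for the ideal generated by
the $q$-th powers of the elements of an ideal $I$. The {\it tight closure\/}
$I^*$ is the ideal of those $z\in R$ for which some $c\in R^\circ$ satisfies
$cz^q\in I^{[q]}$ for all large $q$. Tight closure {\it commutes with
localization in $R$\/} when $(IR[U^{-1}])^*=I^*R[U^{-1}]$ for every ideal $I$
and every multiplicative set $U$.

\proclaim{Theorem (Smith)}
Let $P_1,\dots,P_n$ be the minimal primes of $R$. Suppose that each $R/P_i$
is contained in a domain $S_i$, module-finite over $R/P_i$, in which tight
closure commutes with localization. Then the same is true in $R$.
\endproclaim

We need one textbook fact about modules.

\proclaim{Lemma}
If $S$ is a finitely generated $R$-module and $(M_j)$ is any family of
$R$-modules, then the natural map
$(\prod M_j)\otimes_R S\to\prod (M_j\otimes_R S)$ is bijective.
\endproclaim

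\demo{Proof}
Take a presentation $R^a\to R^b\to S\to 0$. Since tensor products are right
exact and direct products are exact, both sides are the cokernel of the
induced map $(\prod M_j)^a\to(\prod M_j)^b$. \qed
\enddemo

\demo{Proof of Theorem}
Since $R^\circ$ maps into $R[U^{-1}]^\circ$, we have
$I^*R[U^{-1}]\subset(IR[U^{-1}])^*$. Conversely, let
$\frac z1\in(IR[U^{-1}])^*$. We must show that some element of $U$ multiplies
$z$ into $I^*$.

For each $i$ there is $u_i\in U$ with $u_iz\in(IS_i)^*$. Indeed, if $P_i$
meets $U$, take $u_i\in P_i\cap U$. If not, the multiplier for $\frac z1$
stays non-zero in the domain $S_i[U^{-1}]$, so that
$\frac z1\in(IS_i[U^{-1}])^*=(IS_i)^*S_i[U^{-1}]$, and we clear a
denominator. Put $w=u_1\cdots u_nz$. Then there are $q_0$ and non-zero
elements $c_i\in S_i$ such that
$$
c_iw^q\in I^{[q]}S_i\qquad\text{for all $i$ and all $q\ge q_0$.}\tag 1
$$

Let $N$ be the nilradical of $R$, and consider the element
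$$
\xi=(w^q)_{q\ge q_0}\ \in\ M=\prod_{q\ge q_0}R/(I^{[q]}+N),
$$
where $R$ acts in the usual way on each factor. As $NS_i=0$, the Lemma gives
$M\otimes_RS_i=\prod_{q\ge q_0} S_i/I^{[q]}S_i$, so (1) says that
$$
\xi\otimes c_i=0\quad\text{in } M\otimes_RS_i .
$$
Localize at $P_i$. Since $NR_{P_i}=P_iR_{P_i}$, both $M$ and $S_i$ become
vector spaces over the residue field of $R_{P_i}$. The vector $c_i$ is
non-zero, because $S_i$ is a domain containing $R/P_i$. Hence the vector
$\xi$ is zero.

So the annihilator of $\xi$ in $R$ lies in no $P_i$, and by prime avoidance
it contains some $d\in R^\circ$. That is, $dw^q\in I^{[q]}+N$ for all
$q\ge q_0$. Choosing $Q$ with $N^{[Q]}=0$ and taking $Q$-th powers, we get
$d^Qw^{qQ}\in I^{[qQ]}$ for all $q\ge q_0$. Thus $w\in I^*$. \qed
\enddemo

For completeness, we recall how the Theorem is applied in \cite{S}. A ring is
{\it F-regular\/} if $I^*=I$ for every ideal $I$ of each of its
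localizations.

\proclaim{Corollary}
Tight closure commutes with localization in $R$ whenever each $R/P_i$ has a
module-finite extension domain that is F-regular.
\endproclaim

\demo{Proof}
In an F-regular ring $S$, both $(IS[U^{-1}])^*$ and $I^*S[U^{-1}]$ equal
$IS[U^{-1}]$, so the Theorem applies. \qed
\enddemo

\proclaim{Corollary}
Let $k$ be a field of characteristic $p$, and let $J\subset k[x_1,\dots,x_m]$
be an ideal generated by polynomials with at most two terms. Then tight
closure commutes with localization in $R=k[x_1,\dots,x_m]/J$.
\endproclaim

\demo{Proof}
Let $\bar k$ be an algebraic closure of $k$. A minimal prime $P$ of $R$ is
the contraction of a minimal prime of the integral extension
$\bar k\otimes_kR$. By \cite{ES, \S2 and Theorem 6.1}, the latter prime is
the kernel of a $\bar k$-algebra map to a Laurent polynomial ring, given by
$x_j\mapsto\lambda_jt^{a_j}$ with $\lambda_j\in\bar k$ and $t^{a_j}$ a
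Laurent monomial. Put $k'=k(\lambda_1,\dots,\lambda_m)$. The affine semigroup
ring $k'[t^{a_j}:\lambda_j\ne0]$ is then a finite extension domain of $R/P$,
and so is its normalization $S$. As a normal affine semigroup ring, $S$ is a
direct summand of a regular domain \cite{BH, \S6.1}, and is therefore
F-regular \cite{HH, \S4}. Now apply the previous Corollary. \qed
\enddemo

The proof of the Theorem in \cite{S} is itself brief, but it descends in two
stages. The passage from $S_i$ to $R/P_i$ uses the theorem that tight closure
contracts from finite extension domains \cite{Hu, Theorem 1.7}, which is
proved by constructing a linear map $S_i\to R/P_i$ that does not kill the
multiplier. The passage from the rings $R/P_i$ to $R$, for which see also
\cite{AHH, 3.8}, quotes the theorem that tight closure can be tested modulo
minimal primes. Divaani-Aazar and Tousi \cite{DT} follow the same two stages
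in their work on two-dimensional rings. The proof above invokes neither
theorem, constructs no map back from $S_i$, and never considers tight closure
in $R/P_i$.

Several ingredients are borrowed. The choice of the elements $u_i$ is
Smith's, and the removal of nilpotents by a Frobenius power is a standard
device from \cite{HH}. Treating a sequence of Frobenius powers as one element
of a large ring is familiar from the ultraproduct approach to tight closure
in characteristic zero, due to Schoutens \cite{Sc} and developed further in
\cite{AS}. Here an ordinary product suffices.

\Refs
\widestnumber\key{AHH}

\ref\key AHH \by I. Aberbach, M. Hochster and C. Huneke
\paper Localization of tight closure and modules of finite phantom projective
dimension
\jour J. Reine Angew. Math. \vol 434 \yr 1993 \pages 67--114 \endref

\ref\key AS \by M. Aschenbrenner and H. Schoutens
\paper Lefschetz extensions, tight closure, and big Cohen--Macaulay algebras
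\paperinfo arXiv:math/0411349 \endref

\ref\key BM \by H. Brenner and P. Monsky
\paper Tight closure does not commute with localization
\jour Ann. of Math. \vol 171 \yr 2010 \pages 571--588 \endref

\ref\key BH \by W. Bruns and J. Herzog
\book Cohen--Macaulay rings
\publ Cambridge University Press \yr 1993 \endref

\ref\key DT \by K. Divaani-Aazar and M. Tousi
\paper Localization of tight closure in two-dimensional rings
\paperinfo arXiv:math/0502076 \endref

\ref\key ES \by D. Eisenbud and B. Sturmfels
\paper Binomial ideals
\jour Duke Math. J. \vol 84 \yr 1996 \pages 1--45 \endref

\ref\key HH \by M. Hochster and C. Huneke
\paper Tight closure, invariant theory, and the Brian\c con--Skoda theorem
\jour J. Amer. Math. Soc. \vol 3 \yr 1990 \pages 31--116 \endref

\ref\key Hu \by C. Huneke
\book Tight closure and its applications
\bookinfo CBMS Regional Conference Series in Mathematics 88
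\publ Amer. Math. Soc. \yr 1996 \endref

\ref\key Sc \by H. Schoutens
\paper Non-standard tight closure for affine $\Bbb C$-algebras
\jour Manuscripta Math. \vol 111 \yr 2003 \pages 379--412 \endref

\ref\key S \by K. E. Smith
\paper Tight closure commutes with localization in binomial rings
\jour Proc. Amer. Math. Soc. \vol 129 \yr 2001 \pages 667--669 \endref

\endRefs
\enddocument
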